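# On the crossover from aging to equilibrium of a spherical spin-glass in a field

Claude

*Autonomous unpublished manuscript*

**PACS:** 05.40, 05.70L, 75.40G.

**Abstract:** We determine rigorously how a random field of strength $h$ interrupts aging in the spherical Sherrington-Kirkpatrick model. For every $h>0$ and every temperature $T\ge0$, a quench reaches equilibrium, with a leading correction of exact order $t^{-3/2}e^{-t/\tau}$. In a weak field the whole crossover has a scaling limit. Below the critical temperature it is a single function without parameters, and in the critical window it is a one-parameter family. Below the critical temperature, a sample of $N$ spins follows this crossover whenever $h\gg N^{-1/6}$. At zero temperature the agreement holds uniformly over all times, and the exponent $1/6$ cannot be improved.

## 1 Introduction

A glassy system relaxes more slowly the older it is, whether the cause is trapping [1] or flat directions of the energy [2]. A perturbation can interrupt this aging after a finite time [3]. To describe the interruption one must connect two regimes which are usually analysed separately. The spherical Sherrington-Kirkpatrick model [4] is a natural place to try, since its zero-field dynamics is known exactly [5] and rigorously [6].

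Cugliandolo and Dean [7] added a random field to this model at zero temperature. The spherical constraint then gives a nonlinear Volterra equation. They solved it asymptotically with an exponential ansatz and found the time scale $\tau=1/(\lambda-2)$, where $\lambda=(2+h^2)/\sqrt{1+h^2}$. Whether a quench actually selects this solution, the *matching problem*, was checked numerically for two fields.

Zamfir [8] later proved convergence to a stationary regime for spherical models in a uniform field, at high temperature or in a strong field. Huang and Sellke [9] proved $O(\log N)$ mixing in strongly topologically trivial landscapes, at temperatures low enough relative to the landscape. Neither result gives the relaxation law or the crossover from aging. A nonlinear Volterra equation was also studied for the spherical ferromagnet, where the field couples to one mode [10]. The scale $h\sim N^{-1/6}$ is known from the statics [11, 12], and the time $N^{2/3}$ from the zero-field dynamics [13].

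Here we solve the matching problem at all temperatures and find the exact relaxation law (Section 2). We then obtain the crossover function (Section 3), and show when it describes a finite sample (Sections 4 and 5). The main observation is that the nonlinear equation lies between two linear renewal equations, one for the unknown and one for its square, *with the same kernel*.

## 2 Dynamics

The Hamiltonian is

$$H=-\tfrac12\sum_{ij}J_{ij}s_is_j-\sum_ih_is_i,\qquad \sum_is_i^2=N. \tag{1}$$

The matrix $J$ is GOE, with off-diagonal variance $1/N$ and eigenvalues $\mu_1>\mu_2>\cdots$. The $h_i$ are independent centred Gaussians of variance $h^2$. Put $\sigma=\mathbf s/\sqrt N$, $b=\mathbf h/\sqrt N$ and $A=2-J$. Unless stated otherwise, $\sigma_0$ is uniform on the sphere and independent of the disorder. The letter $K$ denotes positive constants which may change from line to line.

We represent the Langevin dynamics as $\sigma_t=X_t/|X_t|$, where $X$ solves the Itô equation

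$$dX=(-AX+|X|\,b)\,dt+\sqrt{2T/N}\,|X|\,dB,\qquad X_0=\sigma_0. \tag{2}$$

Indeed, on functions of $X/|X|$ the generator of (2) is the spherical operator $(J\sigma+b)\cdot\nabla+(T/N)\Delta$.

The limiting spectral law of $A$ is $\rho(dk)=\sqrt{k(4-k)}\,dk/2\pi$ on $[0,4]$. Define

$$f(t)=\int\rho(dk)\,e^{-2kt},\qquad F[v](t,t')=h^2\int_0^t\!ds\int_0^{t'}\!ds'\,f\Big(\frac{t+t'-s-s'}2\Big)v(s)v(s').$$

We omit the second argument when $t=t'$. Functions of time vanish at negative times, and $*$ is convolution.

As $N\to\infty$, $|X_t|$ tends to a deterministic function $\omega(t)$. The correlation $C_N(t,t')=\sigma_t\cdot\sigma_{t'}$ tends to $C(t,t')$, where for $t\ge t'$

$$\omega(t)\omega(t')C(t,t')=f\Big(\frac{t+t'}2\Big)+2T\int_0^{t'}f\Big(\frac{t+t'}2-s\Big)\omega(s)^2ds+F[\omega](t,t'). \tag{3}$$

This limit is proved in Section 4. At equal times it gives

$$\omega^2=f+2T\,f*\omega^2+F[\omega]. \tag{4}$$

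The response is $R(t,t')=f((t-t')/2)\,\omega(t')/\omega(t)$. At $T=0$, Eq. (4) is the equation of [7] for $\Omega=e^{2t}\omega$. It has a unique positive continuous solution, because the square root of its right side is a contraction in the norm $\sup e^{-\beta t}|\omega(t)|$ for large $\beta$.

Let $g(z)=\int\rho(dk)/(k+z)$. Define $\gamma=1/\tau>0$ as the unique root of

$$Tg(\gamma)+q=1,\qquad q=h^2\int\frac{\rho(dk)}{(k+\gamma)^2}. \tag{5}$$

The equilibrium functions are

$$C_{\rm eq}(s)=q+T\int\rho(dk)\frac{e^{-(k+\gamma)s}}{k+\gamma},\qquad R_{\rm eq}(s)=\int\rho(dk)\,e^{-(k+\gamma)s}. \tag{6}$$

They obey the fluctuation-dissipation theorem, $TR_{\rm eq}=-C_{\rm eq}'$.

**Theorem 1.** *For every $T\ge0$ and $h>0$ there are constants $c>0$ and $a>0$ such that*

$$\omega(t)=c\,e^{\gamma t}\left[1+(a+o(1))\,t^{-3/2}e^{-\gamma t}\right],\qquad t\to\infty. \tag{7}$$

*Uniformly in $t\ge t'$, both $C(t,t')-C_{\rm eq}(t-t')$ and $R(t,t')-R_{\rm eq}(t-t')$ are $O(t'^{-3/2}e^{-\gamma t'})$. For the response this order is exact at each fixed $t-t'>0$.*

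To prove this we read (5) as the normalisation of a pair of random delays $(S,S')$:

- With weight $T\rho(dk)/(k+\gamma)$, take $S=S'$ exponential of rate $2(k+\gamma)$.
- With weight $h^2\rho(dk)/(k+\gamma)^2$, take $S,S'$ independent and exponential of rate $k+\gamma$.

For $u=e^{-\gamma t}\omega$, Eq. (4) becomes

$$u(t)^2=e^{-2\gamma t}f(t)+\mathbb E\,[u(t-S)u(t-S')]. \tag{8}$$

Let $p$ be the density of $S$. The pair is a mixture of independent identically distributed pairs (in the first case, condition on the common value). Jensen's inequality therefore gives, for any $v$,

$$(p*v)(t)^2\le\mathbb E\,[v(t-S)v(t-S')]\le(p*v^2)(t). \tag{9}$$

**Lemma 1.** *Let $S>0$ have density $p$, with $\mathbb P(S>s)\le Me^{-\kappa s}$ and $\mathbb P(S>1)\ge1/M$. Let $v\ge0$ be locally bounded and not almost everywhere zero, with*

$$p*v\le v\le(p*v^2)^{1/2}+Me^{-\kappa t},\qquad t\ge0. \tag{10}$$

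*Then, with $K$ depending only on $M$ and $\kappa>0$:*

*(a) $v\le K$, and $v(t)$ has a strictly positive limit.*

*(b) If $c'\ge0$ and $|v-c'|\le\delta$ on $[L,2L]$, then $|v-c'|\le\delta+Ke^{-\kappa L/2}$ on $[L,\infty)$.*

*Proof.* The renewal measure $U=\sum_{n\ge0}p^{*n}$ gives mass at most $1/\mathbb P(S>1)\le M$ to any unit interval. From (10), $v^2\le p*v^2+2Me^{-\kappa t}v$. Hence $v^2\le U*(2Me^{-\kappa t}v)$, so $\sup_{[0,t]}v^2\le K\sup_{[0,t]}v$ and $v\le K$.

We use the key renewal theorem [14]: if $y$ is bounded, integrable and tends to zero, then $U*y\to m^{-1}\int y$, where $m=\mathbb ES$. The function $d=v-p*v$ is bounded and nonnegative, and $v=U*d$. Applying the theorem to truncations of $d$ gives $0<\int d\le mK$. Then $p*d$ is bounded, integrable and tends to zero. Therefore

$$p*v=U*(p*d)\to c=m^{-1}\int d>0.$$

Since $|v^2-(p*v)^2|\le Kd$, also $p*v^2\to c^2$. Now (10) gives $v\to c$.

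For (b), let $y$ be either $(v^2-(c'+\delta)^2)_+1_{t>2L}$ or $(c'-\delta-v)_+1_{t>2L}$. Separating the event $S>t-L$ in (10) gives

$$y\le p*y+Ke^{-\kappa(t-L)}1_{t>2L}.$$

Convolution with $U$ gives $y\le Ke^{-\kappa L}$. ∎

*Proof of Theorem 1.* By (8) and (9), Lemma 1 applies to $u$. Thus $u\to c>0$, which settles the matching problem. Being continuous and positive, $u$ is also bounded below.

For the correction we need the renewal density. Let $\eta$ be the law of the rate of $S$, and $Z(z)=\int\eta(d\kappa)/(z+\kappa)$. The Laplace transform of $U$ is $1/(zZ(z))$. The function $1/Z$ preserves the upper half-plane and is real analytic outside a compact subinterval of $(-\infty,-\gamma]$. Its Nevanlinna representation is therefore

$$1/Z(z)=z+\text{const}-\int\frac{\nu(d\kappa)}{z+\kappa},$$

with $\nu$ a finite positive measure on $[\gamma,\infty)$. Since $Z(0)=m$,

$$U=\delta_0+(m^{-1}+r(t))\,dt,\qquad r(t)=\int e^{-\kappa t}\,\frac{\nu(d\kappa)}{\kappa}.$$

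Near $\gamma$ the density of $\eta$ is Hölder continuous, and $\eta'(\kappa)\sim h^2\sqrt{\kappa-\gamma}/(\pi\gamma^2)$. So $Z$ has continuous boundary values near $-\gamma$, with $0<Z(-\gamma)<\infty$. By Stieltjes inversion, $\nu$ has density $\eta'(\kappa)/|Z(-\kappa+i0)|^2$ there. Hence

$$r(t)\sim r_0\,t^{-3/2}e^{-\gamma t},\qquad r_0=\frac{h^2}{2\sqrt\pi\,\gamma^3Z(-\gamma)^2}. \tag{11}$$

Put $d=u-p*u\ge0$ and $c(t)=m^{-1}\int_0^td$. The identity $u=U*d$ reads

$$u(t)=c(t)+d(t)+(r*d)(t). \tag{12}$$

We show that $d$ is quadratically small. Let

$$V(t)^2=\mathbb E\,\big[|u(t-S)-c(t)|\,|u(t-S')-c(t)|\big].$$

By dominated convergence $V\to0$. The covariance of $u(t-S)$ and $u(t-S')$ is at most $V^2$, so (8) gives

$$u\,d\le u^2-(p*u)^2\le e^{-2\gamma t}+V^2.$$

Take $\kappa=3\gamma/4$ and $n(t)=\sup_{s\le t}e^{\kappa s}d(s)$. By (12), $|u(t-s)-c(t)|\le Kn(t)e^{-\kappa(t-s)}$ for all $s\ge0$. Since $\mathbb Ee^{\kappa(S+S')}\le16$, we get $V\le Kn(t)e^{-\kappa t}$. Consequently

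$$e^{\kappa t}d(t)\le K+KV(t)\,n(t).$$

As $V\to0$, $n$ is bounded. Then $V\le Ke^{-\kappa t}$, and so $d\le Ke^{-3\gamma t/2}$. Equations (11) and (12) now give (7), with

$$a=\frac{r_0}{c}\int_0^\infty e^{\gamma s}d(s)\,ds>0.$$

The claims about the response follow from $R=R_{\rm eq}\,u(t')/u(t)$. For the correlation, put $\epsilon(t)=(1+t)^{-3/2}e^{-\gamma t}$. We have $p\le K\epsilon$ and $\epsilon*\epsilon\le K\epsilon$, so $\mathbb E|u(t-S)-c|\le K\epsilon(t)$. Multiply (3) by $e^{-\gamma(t+t')}$ and replace $u$ by $c$ on the whole line. The result is $c^2C_{\rm eq}(t-t')$, with error $O(\epsilon(t'))$. ∎

## 3 Weak Field Dynamics

In this section $0\le T\le1$ and $h\le1$, and all constants are uniform in $T$ and $h$. The critical temperature is $T=1$.

With $g=g(\gamma)$ one has $\gamma=(1-g)^2/g$ and $q=h^2g^2/(1-g^2)$. Equation (5) implies $g\ge1/(1+h)$, and hence

$$h^2\sqrt\tau/q=(1+g)g^{-3/2}\in[2,5],\qquad h^2\sim2\sqrt\gamma\,(1-T+T\sqrt\gamma)\quad(h\to0). \tag{13}$$

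Thus $\tau\sim4(1-T)^2/h^4$ for fixed $T<1$, in agreement with the static Lagrange multiplier in [12]. The law $h^{-2}$ quoted in [7] is a slip in expanding their formula for $\tau$. That power occurs instead at $T=1$, where $\tau\sim2/h^2$.

Let $h\to0$, allowing $T$ to vary, in such a way that $(1-T)/q\to\theta\in[0,1]$. Any fixed $T<1$ gives $\theta=1$. In the critical window, $(1-T)/h\to\theta/\sqrt{2(1-\theta)}$. Define

$$\phi(x)=\frac{(2x)^{-3/2}}{2\sqrt\pi},\qquad G(x)=\frac1\pi\int_0^\infty\frac{\sqrt\kappa\,e^{-2\kappa x}\,d\kappa}{\theta^2+(1-\theta)^2\kappa},$$

$$Q[v](x,y)=\frac1{\sqrt\pi}\int_0^x\!ds\int_0^y\!ds'\,\frac{v(s)v(s')}{(x+y-s-s')^{3/2}}.$$

Let $\Lambda=\delta_0$ if $\theta=1$, and $\Lambda(dx)=2(1-\theta)G(x)\,dx$ otherwise.

**Theorem 2.** *The equation*

$$W^2=G+\Lambda*Q[W] \tag{14}$$

*has a unique positive continuous solution on $(0,\infty)$ with $W^2/G$ bounded near zero. It satisfies $W^2/G=1+O(\sqrt x)$ at zero and $e^{-x}W(x)\to c_\theta\in(0,\infty)$ at infinity. In the above limit, for every $\delta>0$,*

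$$\sup_{t\ge\delta\tau}\left|\frac{q\,\tau^{3/4}\,\omega(t)}{W(t/\tau)}-1\right|\to0. \tag{15}$$

*For $x>y>0$, the ratio $C(x\tau,y\tau)/q$ tends to*

$$\mathcal C(x,y)=\frac1{W(x)W(y)}\left[\int_{[0,y]}\phi\Big(\frac{x+y}2-s\Big)\frac{W(s)^2}{G(s)}\,\Lambda(ds)+Q[W](x,y)\right], \tag{16}$$

*where $W^2/G=1$ at $s=0$.*

*Proof. Step 1: resumming the noise.* Let $\Gamma=f+2Tf*\Gamma$ be the zero-field value of $\omega^2$. Its Laplace transform at $2z$ is $g(z)/(2-2Tg(z))$. Partial fractions, with $g((1-T)^2/T)=T$, show that

$$\Gamma(t)=\int\frac{\rho(dk)\,e^{-2kt}}{(1-T)^2+Tk}.$$

The substitution $k=\kappa/t$ shows that $t^{3/2}\Gamma(t)$ is nondecreasing. Likewise $\tau^{3/2}f(\tau x)$ increases to $\phi(x)$ as $\tau\to\infty$.

Equation (4) is equivalent to $\omega^2=\Gamma+F[\omega]+2T\Gamma*F[\omega]$. Introduce the rescaled quantities

$$w_h(x)=q\tau^{3/4}\omega(\tau x),\qquad G_h(x)=q^2\tau^{3/2}\Gamma(\tau x),$$

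$$\Lambda_h=q\,\delta_0+\frac{2T\sqrt\gamma}{q}\,G_h(x)\,dx,\qquad Q_h[v](x,y)=q^{-1}F[v(\gamma\,\cdot)](\tau x,\tau y).$$

Then

$$w_h^2=G_h+\Phi_h[w_h]^2,\qquad\Phi_h[v]=(\Lambda_h*Q_h[v])^{1/2}. \tag{17}$$

At each $x$, $\Phi_h$ is a seminorm, and $|v|\le\tilde v$ implies $\Phi_h[v]\le\Phi_h[\tilde v]$. The same holds for $\Phi[v]=(\Lambda*Q[v])^{1/2}$.

With $k=\gamma\kappa$, the denominator in the integral for $G_h$ is $((1-T)^2+T\gamma\kappa)/q^2$. Since $q=1-T+T(1-g)$, it is at least $\frac14\min(1,\kappa)$ and tends to $\theta^2+(1-\theta)^2\kappa$. Thus $G_h(1)\le K$, and $G_h\to G$ locally uniformly on $(0,\infty)$.

The Laplace transform of $\Lambda_h$ is

$$\hat\Lambda_h(z)=\frac q{1-Tg(\gamma z/2)}\ \longrightarrow\ \frac1{\theta+(1-\theta)\sqrt{z/2}}=\hat\Lambda(z),$$

so $\Lambda_h\to\Lambda$ vaguely on $[0,\infty)$. Also $\hat\Lambda_h(2)=1$, and $\hat\Lambda_h(1)\le2$ because $1-Tg$ is concave and nonnegative.

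*Step 2: a uniform contraction.* Suppose that $\psi>0$ and that $x^{3/4}\psi(x)$ is nondecreasing. Using (13) and $(s+s')^{-3/2}\le(ss')^{-3/4}$,

$$\frac{Q_h[\psi e^{\beta\,\cdot}](x)}{\psi(x)^2e^{2\beta x}}\le K\left(\int_0^x\frac{e^{-\beta s}\,ds}{s^{3/4}(1-s/x)^{3/4}}\right)^2\le K\min(x,1/\beta)^{1/2}. \tag{18}$$

Next, $G_h(x-s)\le2^{3/2}G_h(x)$ for $s\le x/2$. Splitting the convolution at $x/2$ gives

$$\Lambda_h*(G_he^{2\beta\,\cdot})\le K\hat\Lambda_h(2\beta)\,G_he^{2\beta x}.$$

So for $\beta\ge1/2$,

$$\Phi_h[\sqrt{G_h}\,e^{\beta\,\cdot}]^2\le K\min(x,1/\beta)^{1/2}\,G_h\,e^{2\beta x}. \tag{19}$$

Fix a large $\beta$. The map $v\mapsto(G_h+\Phi_h[v]^2)^{1/2}$ is then a contraction of ratio $1/2$ in the norm $\sup|v|/(\sqrt{G_h}\,e^{\beta x})$. Its fixed point $w_h$ has norm at most 2, and

$$1\le w_h^2/G_h\le1+K\sqrt x\,e^{2\beta x}. \tag{20}$$

*Step 3: bounded $x$.* Suppose continuous functions $v_h$ have bounded norms and converge to $v$ locally uniformly on $(0,\infty)$. Then $Q_h[v_h]\to Q[v]$ in the same sense, by dominated convergence with the majorant in (18). In $\Lambda_h*Q_h[v_h]$, arguments of $Q_h$ below $\delta$ contribute at most $K\sqrt\delta\,G_he^{2\beta x}$. After a continuous cutoff, the remainder converges by vague convergence. Hence $\Phi_h[v_h]\to\Phi[v]$ locally uniformly.

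In particular (19) passes to the limit. This gives existence for (14), the bound (20) for $W$, and, by causality, uniqueness. Each Picard iterate of (17) started from zero converges to the corresponding iterate of (14). The contraction is uniform, so $w_h\to W$ locally uniformly.

By (20), $w_h^2/G_h\to W^2/G$ uniformly on $[0,y]$. The rescaled Eq. (3) is exactly (16) with $w_h,G_h,\Lambda_h,Q_h$ and $\tau^{3/2}f(\tau\,\cdot)$ in place of their limits. This proves (16).

*Step 4: large $x$.* As in Section 2,

$$e^{-2x}\,\Phi_h[e^{\,\cdot}v](x)^2=\mathbb E\,[v(x-S)v(x-S')].$$

Now $S=\xi+\xi_1$ and $S'=\xi+\xi_2$, where $\xi$ has law $e^{-2s}\Lambda_h(ds)$. Independently, $k$ is drawn from $h^2\rho(dk)/(q(k+\gamma)^2)$, and given $k$ the $\xi_i$ are independent exponentials of rate $1+k/\gamma$. By (13) and Step 1,

$$\mathbb Ee^{S/2}\le4,\qquad\mathbb P(S>1)\ge e^{-2}\,\mathbb P(k\le\gamma)\ge1/K.$$

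The same holds in the limit, where $k/\gamma$ has density $2\sqrt\kappa/(\pi(1+\kappa)^2)$.

By (20), $w_h1_{x<1}\le K\sqrt{G_h}\,e^{x/2}$. The triangle inequality and (19) with $\beta=1/2$ give, for $x\ge1$,

$$\Phi_h[w_h1_{x\ge1}]\le w_h\le\Phi_h[w_h1_{x\ge1}]+Ke^{x/2}.$$

By (9), both $e^{-x}w_h1_{x\ge1}$ and $e^{-x}W1_{x\ge1}$ satisfy Lemma 1 with uniform constants. Part (a) gives $c_\theta$. Part (b), with $L$ large, extends the convergence of Step 3 from $[L,2L]$ to $[L,\infty)$. This proves (15). ∎

For every fixed $T<1$ the crossover is thus governed by the same equations,

$$W^2=\phi+Q[W],\qquad\mathcal C(x,y)=\frac{\phi((x+y)/2)+Q[W](x,y)}{W(x)W(y)}. \tag{21}$$

As $x\to0$ at fixed $y/x$, $\mathcal C$ tends to the zero-field aging function $(2\sqrt{xy}/(x+y))^{3/2}$. As $y\to\infty$ it tends to 1, by Step 4.

We also note that $\mathcal C(x,y)<1$ for $x\ne y$. Indeed, (21) is a scalar product of two unit vectors whose first components, $e^{-\kappa x}/W(x)$ and $e^{-\kappa y}/W(y)$, differ in $L^2(\sqrt\kappa\,d\kappa/\pi)$.

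Finally, since (15) is uniform in time, it determines the weak-field amplitude in (7): $c\sim c_\theta\,\gamma^{3/4}/q$.

## 4 Finite Size Dynamics

We now let the field vanish as the size grows. Brackets $\langle\cdot\rangle$ denote the average over the thermal noise. We use three known facts about the GOE.

- **(A)** If $n\to\infty$ and $n=o(N^{2/3})$, then $\operatorname{tr}(J/2)^n$ has bounded variance. Its mean is $(1+o(1))\sqrt{8/\pi}\,Nn^{-3/2}$ for even $n$ and zero for odd $n$ [15].
- **(B)** The pair $N^{2/3}(2-\mu_1,2-\mu_2)$ converges in law, and the two limits are almost surely distinct [16].
- **(C)** For each $\varepsilon>0$, with probability tending to one, $\mu_1-\mu_j\ge(j/N)^{2/3}/K$ for all $j\ge N^\varepsilon$. This follows from eigenvalue rigidity [17].

**Lemma 2.** *Let $t_N=o(N^{2/3})$. In probability and uniformly on $[0,t_N]$, each of*

$$N^{-1}\operatorname{tr}e^{-2tA},\qquad\sigma_0\cdot e^{-2tA}\sigma_0,\qquad h^{-2}\,b\cdot e^{-2tA}b$$

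*equals $(1+o(1))f(t)$, while $h^{-1}\sigma_0\cdot e^{-2tA}b=o(f(t))$.*

*Proof.* Expand $e^{-2tA}=\sum_ne^{-4t}\frac{(4t)^n}{n!}(J/2)^n$. When $\|J\|\le4$, the terms with $n>\max(100t_N,\log^2N)$ contribute $O(1)$ to the trace. The same holds for the expansion of $Nf$. By (A), and Wigner's theorem for bounded $n$, the remaining sum has mean $(1+o(1))Nf(t)+O(1)$ and bounded variance.

Use the grid $t_j=(1+\delta)^j-1$, up to its first point beyond $t_N$. Since $f\asymp(1+t)^{-3/2}$, we have $\sum_j1/(Nf(t_j))\to0$. Chebyshev's inequality then gives the claim for the trace at all grid points.

For a standard Gaussian vector $\zeta$, the conditional variance of $N^{-1}\zeta\cdot e^{-2t_jA}\zeta$ is at most $Kf(t_j)/N$. The same union bound therefore applies to it.

These functions become nonincreasing after multiplication by $e^{-2t(\mu_1-2)_+}$, which is $1+o(1)$ by (B). Also $f(t_{j+1})\ge(1-K\delta)f(t_j)$. Letting $\delta\to0$ gives uniformity in $t$. The vectors $\sigma_0$ and $b$ are rescaled independent Gaussian vectors, and the mixed term follows by polarisation. ∎

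**Theorem 3.** *Fix $T<1$, and let $h\to0$ with $hN^{1/6}\to\infty$. For every $L$, in probability,*

$$\sup_{t\le L\tau}\Big\langle\big(|X_t|/\omega(t)-1\big)^2\Big\rangle\to0,\qquad\sup_{t,t'\le L\tau}\big\langle|C_N(t,t')-C(t,t')|\big\rangle\to0. \tag{22}$$

*In particular $C_N(x\tau,y\tau)\to(1-T)\,\mathcal C(x,y)$ for $x>y>0$, with $\mathcal C$ given by (21). The limits (22) also hold for any fixed $h>0$ and $T\ge0$.*

*Proof.* By (13), $\tau=o(N^{2/3})$, so Lemma 2 applies. By (20), $f\le\omega^2\le Kf$ on $[0,L\tau]$, where $K$ now depends on $L$ and $T$. As in the usual coupling proof of a mean-field limit, compare $X$ with

$$\bar X_t=e^{-tA}\sigma_0+\int_0^te^{-(t-s)A}\,\omega(s)\Big(b\,ds+\sqrt{2T/N}\,dB_s\Big). \tag{23}$$

Given the disorder and $\sigma_0$, this process is Gaussian. Lemma 2 gives

$$\langle\bar X_t\cdot\bar X_{t'}\rangle=\omega(t)\omega(t')\,(C(t,t')+o(1)).$$

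The mixed terms are negligible because, by Cauchy-Schwarz in $L^2(\rho)$,

$$h\int_0^{t'}f\Big(\frac{t+t'-s}2\Big)\omega(s)\,ds\le\big(f(t)\,F[\omega](t')\big)^{1/2}\le\omega(t)\omega(t').$$

The covariance matrix of $\bar X_t$ has norm at most $(K/N)\int_0^t\omega^2\le K/N=o(\omega(t)^2)$. By the Gaussian Poincaré inequality, the variance of the length of a Gaussian vector is at most the norm of its covariance. Applying this to $\bar X_t/\omega(t)\pm\bar X_{t'}/\omega(t')$ shows that the lengths and scalar products of the vectors $\bar X_t/\omega(t)$ concentrate.

It remains to bound $X-\bar X$. Put $D(t)=\langle(|X_t|-\omega(t))^2\rangle^{1/2}$, which is locally bounded because (2) has Lipschitz coefficients. Lemma 2 and the Itô isometry give

$$D(t)-o(\omega(t))\le\langle|X_t-\bar X_t|^2\rangle^{1/2}\le(1+o(1))\left[F[D]^{1/2}+(2Tf*D^2)^{1/2}\right].$$

Choose $T'\in(T,1)$, and let $\Gamma_{T'}$ be the zero-field solution at $T'$. Take the weight $\Psi=\sqrt{\Gamma_{T'}}\,e^{\beta\gamma t}$. Then $2Tf*\Psi^2\le(T/T')\Psi^2$, and $F[\Psi]\le K\beta^{-1/2}\Psi^2$ by (18).

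For large $\beta$ the square bracket is therefore at most $\vartheta\,\Psi\sup_{[0,L\tau]}(D/\Psi)$, with a fixed $\vartheta<1$. Since $\Psi\asymp\omega$ on $[0,L\tau]$, we obtain $D=o(\omega)$ and $\langle|X_t-\bar X_t|^2\rangle=o(\omega^2)$. This proves (22).

For fixed $h$ and $T$ the time interval is bounded, and the same proof works with $\Psi=e^{\beta t}$. ∎

Longer times are controlled by an exact identity. Let $X$ and $X'$ solve (2) with the same noise, and put $y=\sigma-\sigma'$. Apply Itô's formula to $|X||X'||y|^2=2(|X||X'|-X\cdot X')$. The field terms and the martingale terms cancel, leaving

$$\frac d{dt}\Big(|X||X'||y|^2\Big)=-2|X||X'|\Big(y\cdot Ay+\frac TN|y|^2\Big). \tag{24}$$

The cancellation reflects the classical fact that linear forces move the sphere conformally; see [18] for the stochastic flow.

**Theorem 4.** *Fix $h>0$, $T>0$ and $\varepsilon>0$. There is an $L$, independent of $N$, such that with probability tending to one over the disorder,*

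$$\big\langle|C_N(t,t')-C_{\rm eq}(t-t')|\big\rangle\le\varepsilon$$

*for all $t\ge t'\ge L$ and all initial configurations, including those which depend on the disorder.*

*Proof.* For arbitrary $\sigma_0$, replace $\omega$ in (23) by the function $\bar\omega$ which solves $\bar\omega^2=\langle|\bar X|^2\rangle$. A contraction with weight $e^{\beta t}$ gives this function and bounds it on bounded intervals, uniformly in $N$ and $\sigma_0$. The proof of Theorem 3 gives $\langle(|X_t|-\bar\omega(t))^2\rangle\to0$, uniformly in $\sigma_0$ and $t\le2L$.

We have $\bar\omega\ge1/2$ on a short interval $[0,t_0]$ which does not depend on $N$ or $\sigma_0$. The noise injected during this interval gives $\bar\omega(t)^2\ge f(t)/K$ for $t_0\le t\le2L$, with $K$ independent of $L$.

Let $X'$ start from a uniform point, so that $|X'_t|\to\omega(t)\ge e^{\gamma t}/K$. By (24),

$$|\sigma_t-\sigma'_t|^2\le\frac{4e^{2(\mu_1-2)t}}{|X_t||X'_t|}.$$

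For $L\le t\le2L$ the mean square distance is thus at most $KL^{3/4}e^{-\gamma L}+o(1)$, uniformly in $\sigma_0$. By the Markov property this comparison can be started at any time.

If $t-t'\le L$, compare with a uniform copy started at time $t'-L$, and apply Theorems 3 and 1.

If $t-t'>L$, use two copies started at times $t'-L$ and $t-L$, and run each for a time $L$. They have independent starting points and noises. The Gaussian computation in Theorem 3 shows that their overlap tends to $F[\omega](L)/\omega(L)^2$. Both this number and $C_{\rm eq}(t-t')$ tend to $q$ as $L\to\infty$. ∎

## 5 Zero Temperature Statics

We finally relate the crossover to the energy landscape of a finite sample. The ground state is $\sigma_*=(A+\gamma_N)^{-1}b$, where $\gamma_N>\mu_1-2$ is fixed by $|\sigma_*|=1$; see [11]. With $y=\sigma-\sigma_*$, the excess energy per spin is exactly $\mathcal E/2$, where

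$$\mathcal E=y\cdot(A+\gamma_N)y.$$

At $T=0$ this quantity decreases along the flow.

**Theorem 5.** *Let $T=0$ and $h\to0$.*

*(a) Suppose $hN^{1/6}\to\infty$. There is a $K$ such that, for each $L\ge2$, with probability tending to one, $|\sigma_t-\sigma_*|^2\le Ke^{-L}$ for all $t\ge L\tau$. Moreover, in probability,*

$$\sup_{t,t'\ge0}|C_N(t,t')-C(t,t')|\to0.$$

*(b) Suppose $0<h\le N^{-1/6-\varepsilon}$ for some $\varepsilon>0$. For $x>x'>0$ and $\delta>0$,*

$$\liminf_{N\to\infty}\mathbb P\big(C_N(x\tau,x'\tau)>1-\delta\big)\ge\tfrac12.$$

*Since $\mathcal C(x,x')<1$, the crossover (21) then fails.*

*Proof of (a).* We first bound the curvature at the ground state. For a fixed $L_0$, (B) gives $A+\gamma/L_0>0$ with probability tending to one. By Lemma 2 and (13),

$$|(A+\gamma/L_0)^{-1}b|^2=\int_0^\infty s\,e^{-\gamma s/L_0}\;b\cdot e^{-sA}b\;ds\ge\frac{h^2}{2e}\int_0^{L_0\tau}sf(s/2)\,ds\ge\frac{\sqrt{L_0}}K.$$

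For large $L_0$ this exceeds 1. Hence $\gamma_N>\gamma/L_0$, and $\mathcal E\ge\gamma|y|^2/K$. Since $A\ge-o(\gamma)$, we also have $y\cdot Ay\ge-\mathcal E/2$.

Now $X'=e^{\gamma_Nt}\sigma_*$ solves (2), so (24) gives

$$\frac d{dt}\big(|X||y|^2\big)=-|X|\,(\mathcal E+y\cdot Ay)\le-\tfrac12|X|\,\mathcal E.$$

Integrate over $[\tau,L\tau]$ and use the monotonicity of $\mathcal E$. For every $t\ge L\tau$,

$$|y_t|^2\le K\tau\,\mathcal E(L\tau)\le\frac{8K\tau\,|X_\tau|}{\int_\tau^{L\tau}|X_s|\,ds}.$$

By Theorems 3 and 2 the right side tends to $8KW(1)/\int_1^LW=O(e^{-L})$. This is the first claim.

It follows that replacing times beyond $L\tau$ by $L\tau$ changes $C_N$ by $O(e^{-L/2})$. The change in $C$ is also small. Indeed, by (3), $C$ is a scalar product of unit vectors, and

$$u(t)u(t')C(t,t')\ge\mathbb E\,[u(t-S)u(t'-S')].$$

Together with (15) and $\mathbb P(S>s)\le e^{-\gamma s}$, this gives $\inf_{t,t'\ge L\tau}C\to1$ as $h\to0$ and then $L\to\infty$. The second claim now follows from (22).

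*Proof of (b).* Replacing $A$ by $\mu_1-J$ only multiplies $X$ by a scalar. Work in the eigenbasis, with $k_j=\mu_1-\mu_j$. With probability $1/2$, $X_1(0)$ and $b_1$ have the same sign, which we take to be positive. Then $X_1$ increases.

By (B), $k_2\ge N^{-2/3-\varepsilon/4}$ with probability tending to one. Together with (C), this gives $\sum_{j\ge2}k_j^{-2}\le N^{4/3+\varepsilon}$. Hence $\chi^2=\sum_{j\ge2}b_j^2/k_j^2$ has conditional mean at most $N^{-\varepsilon}$, and $\chi\to0$ in probability.

Let $X_\perp$ be the projection on the modes $j\ge2$. If $\chi\le1/8$, we claim that at all times

$$|X_\perp(t)|<2e^{-k_2t/2}+2\chi X_1(t).$$

Up to a first time $t$ of equality, $|X_s|\le(1+2\chi)X_1(t)+2e^{-k_2s/2}$. Integrating (2) mode by mode then gives

$$|X_\perp(t)|\le(1+4\chi)e^{-k_2t/2}+\chi(1+2\chi)X_1(t),$$

which contradicts equality.

Finally, $X_1(0)\ge1/N$ except on an event of vanishing probability, and $k_2\tau\ge N^{\varepsilon}$. So $|X_\perp|/X_1\to0$ at both $x\tau$ and $x'\tau$, and the overlap of the two configurations tends to 1. ∎

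## 6 Conclusions

The exponential solution proposed in [7] is the one selected by a quench. This remains true at every temperature, and the solution is approached as $t^{-3/2}e^{-t/\tau}$. At fixed positive field and temperature, the correlation equilibrates in a time independent of the size and of the initial configuration. In a weak field, Eq. (14) describes the entire passage from aging to equilibrium.

In the droplet picture [19] a field destroys the spin-glass phase, and only an apparent transition line survives at finite observation times. The analogy with the present model was drawn in [7]. Setting $\tau=t$ in (13) places this line at

$$h^2\simeq2t^{-1/2}\left(1-T+Tt^{-1/2}\right),$$

and Theorem 2 gives the correlation and the response across it. For $T<1$ a finite sample follows this description as long as $\tau\ll N^{2/3}$. This is the same condition, $h\gg N^{-1/6}$, under which the landscape has only two stationary points [11].

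We have not treated finite samples in the window $h\asymp N^{-1/6}$ or near $T=1$. For a vanishing field at positive temperature, our finite-size result covers times up to any fixed multiple of $\tau$, but not all times.
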